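# Submicron single-atom imaging of ⁶Li in free space with time-tagged photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a readout for free-space fluorescence imaging whose position uncertainty does not grow with the exposure time. The first detected photon locates the atom, and later photons confirm that it was not a background count. We derive error bounds in a model with recoil diffusion, a Gaussian point-spread function, defocusing and background. For the photon rate and recoil measured with ⁶Li and a low-noise detector, the detection fidelity exceeds 99.9% and the position uncertainty is below 0.53 µm in 11.2 µs. The values demonstrated with integrated images are 99.4% and 4.0 µm in 20 µs. We also determine the smallest uncertainty that any analysis of time-tagged photons can reach, within a factor of two for every species and exactly for weak recoil. In contrast, every analysis of a perfectly sharp integrated image has an rms error that grows at least linearly with the exposure time. All results are analytical.

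## I. Introduction

Correlation measurements in quantum gases require the position and spin of individual atoms. Fluorescence imaging in free space provides both without cooling or pinning [1–3]. Its resolution is limited by photon recoil, which spreads the signal as τ^{3/2} during an exposure τ. The exposure must nevertheless be long enough to distinguish an atom from noise. For ⁶Li, Bergschneider *et al.* [1] reached a fidelity of 99.4(3)% and a position uncertainty of 4.0(4) µm, and resolved two atoms at a distance of 32.4 µm.

Later work has largely eased this compromise by using heavy atoms with broad transitions [4–6]. Litvinov *et al.* [7] recently imaged free dysprosium atoms with a spot width of 255 nm and a fidelity of 99.72%. For ⁶Li, two spin states can now be imaged at once [8], with a fidelity above 99.4% in 19 µs [9]. Submicron structure in lithium is accessible with additional potentials, by pinning and cooling [10] or by magnifying the wave function [11].

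In this paper, we show that photon arrival times remove the compromise, and we determine how far they can improve the resolution. Several ingredients have precedents. Arrival times have been used to detect falling atoms [12] and to read out ions [13], and first detections underlie a lidar method [14]. Confirming a candidate by later events inside a gate is standard in target tracking [15]. Kalman-filter expressions for the Fisher information of moving fluorophores were derived in Ref. [16]. Our contributions are a readout adapted to recoil, with explicit guarantees at small photon numbers, and resolution limits with and without arrival times.

## II. Time-tagged imaging of single atoms

### A. Recoil and photon detection

We use the diffusion model of Ref. [1], Appendix B, and add optical blur, defocusing and background. Photons are detected at the times t₁ < t₂ < … of a Poisson process of rate r. **We measure time in units of 1/r**, so the exposure is T = rτ. The velocity variance along each in-plane axis starts at v₀² and grows at the rate D. With d = D/r³ and ν = v₀²/r², photon j appears in the object plane at

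$$
\mathbf y_j=\mathbf x_0+\mathbf v\,t_j+\sqrt d\int_0^{t_j}(t_j-t)\,\mathrm d\mathbf W(t)+\boldsymbol\xi_j . \tag{1}
$$

Here **x**₀ is the initial position, **v** is a centered Gaussian with variance ν per axis, and **W** is a planar Wiener process.

Along the optical axis the atom starts at rest in focus and diffuses with d_z = D_z/r³. Given its axial path z(t), the blurs **ξ**ⱼ are independent centered Gaussians with variance s² + c z(tⱼ)² per axis. Background counts form a uniform Poisson process with rate b per area, and β = b/r. All noise sources are otherwise independent. The position uncertainty σ is the rms error per axis.

We use the following parameters for ⁶Li.

- **Photon rate.** We take r = 1.25 µs⁻¹, as measured on the closed transition [1].
- **In-plane diffusion.** The integrated signal has mean square radius Dτ³/6. We take D = 0.10 µm²/µs³, which corresponds to the upper end of the measured radius of 10.1(1.4) µm [1].
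- **Axial diffusion.** The scattering rate R = 16.5 µs⁻¹ and the recoil velocity 0.099 m/s give D_z = (2/5)R v_rec² = 0.065 µm²/µs³.
- **Optics.** For NA = 0.55 and 0.5-µm pixels we take s = 0.30 µm. Averaging ½tan²θ over the aperture gives c = 0.10.
- **Initial motion.** We take v₀ = 0.05 m/s to allow for zero-point motion in a tweezer.

In units of µm², this gives d = 0.0512, d_z = 0.03328 and ν = 0.0016.

At a given time t, a photon has variance s² + νt² + (d + c d_z)t³/3 per axis about **x**₀. Since ⟨t₁²⟩ = 2 and ⟨t₁³⟩ = 6, the first photon alone has

$$
\sigma_1^2=s^2+2\nu+2(d+c\,d_z)=0.2023\ \mu\mathrm m^2 . \tag{2}
$$

Its uncertainty is 0.45 µm. The task is to identify this photon among the background counts.

### B. Confirmation of the first photon

An *event* is any count, whether fluorescence or background. We say that (t′, **y**′) *supports* an earlier event (t, **y**), or lies in its *cone*, if

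$$
|\mathbf y'-\mathbf y|^2\le K\,V(t'),\qquad V(t)=V_0+V_3t^3 . \tag{3}
$$

The number K sets the width of the cone. We choose V₀, V₃ and an auxiliary constant ε such that

$$
2s^2+\nu t^2+\tfrac13 d\,t^3\le V(t)\ \text{ for all } t\ge0,\qquad \tfrac13c\,d_z\le\varepsilon V_3 . \tag{4}
$$

For ⁶Li we use V₀ = 0.2 µm², V₃ = 0.018 µm² and ε = 1/16.

**Readout rule.** Every event in a search region of area A is a candidate. A candidate is confirmed when its third supporter arrives. We report an atom at the position of the first candidate to be confirmed, and break ties in favor of the earliest candidate. If nothing is confirmed by time T, we report no atom.

To state the performance of this rule, we define

$$
\kappa=\pi\beta K,\qquad U(t)=V_0t+\tfrac14V_3t^4,\qquad
\psi=\Big\langle e^{-K/[2(1+\varepsilon Z^2)]}\Big\rangle+2e^{-\sqrt{K/(2\varepsilon)}},
$$

where Z is a standard normal variable. Let P_out be the probability that the first photon falls outside the search region.

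**Result 1.** The probabilities of a false positive and of a false negative are at most

$$
P_+=\tfrac{64}{585}\,\beta AT\,[\kappa U(T)]^3 , \tag{5}
$$

$$
P_-=e^{-T}\big(1+T+\tfrac12T^2+\tfrac16T^3\big)+3\psi+P_{\rm out}. \tag{6}
$$

With one atom present, there is a set of shots of probability at least 1 − P₋ − P_amb in which the atom is detected and over which

$$
\sigma^2\le\frac{\sigma_1^2+\kappa\,(K/4+1+\varepsilon)\,\big\langle t_1[V(t_1)^2+V(t_2)^2]\big\rangle}{1-P_--P_{\rm amb}} . \tag{7}
$$

The quantity P_amb bounds the fraction of shots made ambiguous by several background counts:

$$
P_{\rm amb}=\kappa^2\Big\langle U(t_4)^2+t_3V(t_3)U(t_4)+\tfrac12\beta A\,t_4U(t_4)^2\Big\rangle . \tag{8}
$$

The proof is given in Appendix A. Neither P_amb nor the numerator of Eq. (7) depends on the exposure time.

Table I evaluates the bounds for an atom at the center of a square with A = (56.7 µm)². This is the region for which Ref. [1] reports its best fidelity.

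**Table I.** Upper bounds for ⁶Li, compared with the measured values of Ref. [1].

| b (µm⁻² µs⁻¹) | K | τ (µs) | P₊ | P₋ | P_amb | σ (µm) |
|---|---|---|---|---|---|---|
| 1×10⁻⁵ | 24 | 12.8 | 2.7×10⁻⁴ | 2.3×10⁻⁴ | 1.6×10⁻⁴ | 0.50 |
| **2×10⁻⁵** | 24 | 11.2 | 7.6×10⁻⁴ | 6.1×10⁻⁴ | 6.4×10⁻⁴ | **0.53** |
| 1.17×10⁻⁴ | 14 | 20 | see text | 8.2×10⁻³ | 1.12×10⁻² | 0.62 |
| Measured [1] | | 20 | 6×10⁻³ | 6×10⁻³ | | 4.0 |

The second row corresponds to 0.3% spurious counts per 2.7-µm pixel in 20 µs, the level quoted in Ref. [1] for newer cameras. The detection errors and the position uncertainty both fall by more than a factor of seven.

The third row has the background of the original experiment, 1.7% per pixel. Here Eq. (5) is not useful, and the presence of an atom should be decided from the integrated image, which the record still contains. Our rule then locates the atom to 0.62 µm in at least 98% of the shots. The gain in resolution therefore does not rely on a lower background.

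A variant of the rule resolves nearby atoms. It identifies the first photons of two atoms 12 µm apart with a probability above 90% (Appendix B). The distance reported for this probability in Ref. [1] is 32.4 µm.

A hard aperture produces diffraction rings, which a Gaussian blur omits. Appendix C treats the Airy pattern with a wider cone. At b = 10⁻⁵ µm⁻² µs⁻¹ the fidelity remains above 99.9%. For the position we obtain a weaker statement: without background, σ ≤ 0.50 µm in at least 91% of the shots.

## III. Spin resolution

The readout can be combined with the method of Hammel *et al.* [8], in which two spin states fluoresce simultaneously with opposite circular polarization. Each event then carries a polarization label. We assume that the label of each photon is wrong independently with probability p, and we allow arbitrary labels on background counts.

For one atom of unknown spin, we apply the readout rule to the merged record, whose total background is b. We assign the spin by a majority vote of the three confirming supporters. For the second row of Table I, this adds an error probability of at most

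$$
P_{\rm spin}=3p^2+0.016\,p+1.1\times10^{-4}, \tag{9}
$$

as shown in Appendix A. For p = 1%, detection, localization and spin assignment all succeed in more than 99.8% of the shots. This figure excludes errors in the transfer to the cycling states. Overlapping atoms of opposite spin require separate processing of the two channels, which Result 1 covers when p = 0.

## IV. Limits of the position resolution

We now ask how well any analysis can perform. To isolate the effect of recoil, we set b = ν = c = 0. An estimator is judged by its largest mean square error over **x**₀. The competition between recoil and diffraction is described by

$$
\omega=\left(\frac{d}{4s^2}\right)^{1/4}.
$$

**Result 2.** Even with exact arrival times and unlimited exposure, every estimator satisfies

$$
\sigma^2\ge\sigma_*^2\equiv\frac{s^2\omega}{1+\omega}+\frac d2 . \tag{10}
$$

For every ω, a weighted mean that uses only the order of arrival achieves σ ≤ 2σ_*. For ω → 0 the bound is attained, and the optimum is

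$$
\sigma_{\rm opt}^2=[1+o(1)]\,\frac{D^{1/4}}{\sqrt2}\left(\frac{s^2}{r}\right)^{3/4}. \tag{11}
$$

The proof is given in Appendix D. The factor of two is reached by giving photon j the weight (1 − q)q^{j−1}, for which

$$
\sigma^2=s^2\,\frac{1-q}{1+q}+\frac{2d}{(1-q)^3(1+q)^2}. \tag{12}
$$

For ⁶Li, ω = 0.61 and σ_* = 0.24 µm, while the first photon gives 0.44 µm.

Arrival times also help for heavy atoms. The dysprosium setup of Ref. [7] corresponds to r = 9.6 µs⁻¹ and s = 0.103 µm, and isotropic emission gives D = 1.15×10⁻³ µm²/µs³ transverse to the probe beams. Then ω = 0.074, and Eq. (12) with q = 1 − 2ω gives 33 nm, close to σ_* = 27 nm. In the same model, the centroid of their 4-µs image has an uncertainty of at least 60 nm.

This last number follows because the time average of the path has variance dT³/20, and photon sampling only adds to it. The same bound limits a noiseless integrating camera for lithium. Such a camera misses the atom with probability at least e^{−T}. Matching P₋ = 6.1×10⁻⁴ requires T ≥ 7.4, so its centroid has σ > 1.0 µm.

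One can do better than the centroid, because photons accumulate where the atom is still slow. However, no such method removes the growth with T.

**Result 3.** Suppose that only the unordered photon positions are recorded. For T > 3 and any s ≥ 0, every estimator satisfies

$$
\sigma\ge\sqrt d\;\frac{(T-3)^2}{6T}, \tag{13}
$$

even if shots with fewer than two photons are counted as error free.

Occasionally the atom is slow again at the end of the exposure. Its track can then be read in either direction, and the two readings have distant starting points. Appendix E turns this into a proof.

For ⁶Li at 20 µs, Eq. (13) gives σ ≥ 0.73 µm even for perfect optics. The result concerns images that contain no marker of time. A deliberate drift or a growing defocus would supply such a marker.

## V. Summary and Outlook

We have shown that arrival times separate the localization of a free atom from its detection. For ⁶Li, confirming the first photon gives a fidelity above 99.9% and a position uncertainty of about 0.5 µm. The first photon is within a factor of two of the best possible estimator, whereas the error of any estimator on a sharp integrated image diverges with the exposure time.

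These are guarantees within a model, and they have not been tested experimentally. The model treats recoil as isotropic Gaussian diffusion and neglects Doppler shifts, decay to dark states and correlated detector noise. The smallest error probabilities depend on the tail probability ψ, which should be calibrated in an experiment.

The scheme needs a detector with a time resolution well below 1/r = 0.8 µs and the quantum efficiency of the original camera. The second row of Table I allows 5 dark counts per second per 0.5-µm pixel. Avalanche-diode arrays have been used to image single atoms [17], and pixels with such dark rates and peak efficiencies above 80% have been reported [18]. We have assumed that these properties can be combined at 671 nm.

Our cones use only the position of the candidate. Following the velocity of each atom as well should allow denser samples, although we have not proved this. The readout can also follow matter-wave magnification [11], where it would reduce the magnification required.

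## Appendix A: Errors of the readout

We use the following property of the Poisson background. The mean number of ordered tuples of distinct counts that satisfy a condition equals the integral of the product of their intensities over that condition. In particular, a region with mean count m contains at least k counts with probability at most mᵏ/k!.

By Eq. (3), the cone of an event at time t contains on average κ[U(t′) − U(t)] background counts up to time t′. Conversely, an event at time t′ supports on average κt′V(t′) background counts.

**False positives.** The mean number of confirmed background candidates is at most

$$
\beta A\int_0^T\frac{\kappa^3[U(T)-U(t)]^3}{6}\,\mathrm dt .
$$

We have U(t)/U(T) ≥ (t/T)⁴ and ∫₀¹(1 − x⁴)³dx = 128/195. This gives Eq. (5).

**Escape from the cone.** Consider photons at times t and t′ = t + Δ. Let Z and Z′ be the axial positions at these times, each divided by its standard deviation. Given the times and the axial path, the difference of the two photon positions is Gaussian. Its variance per axis is

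$$
\Sigma=2s^2+\nu\Delta^2+d\left(t\Delta^2+\tfrac13\Delta^3\right)+\tfrac13c\,d_z\left(t^3Z^2+t'^3Z'^2\right).
$$

Equation (4) implies d ≤ 3V₃. Together with Δ³ + 3tΔ² ≤ t′³ − t³, it gives

$$
\Sigma\le V_0+V_3(t'^3-t^3)+\varepsilon V_3\left(t^3Z^2+t'^3Z'^2\right).
$$

The right side is linear in t³, so it is largest at t = 0 or t = t′. Hence

$$
\Sigma\le V(t')\max\{1+\varepsilon Z'^2,\ 2\varepsilon Z^2,\ 2\varepsilon Z'^2\}.
$$

The conditional probability of violating Eq. (3) is exp[−KV(t′)/(2Σ)]. We sum over the three entries of the maximum and use ⟨exp[−x/(2Z²)]⟩ = exp(−√x). The escape probability is thus at most ψ for any pair of times.

**False negatives.** Let G be the set of shots in which t₄ ≤ T, photon 1 lies in the search region, and photons 2, 3 and 4 support it. In these shots photon 1 is confirmed by time t₄. A union bound shows that G fails with probability at most P₋, which proves Eq. (6).

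**Ambiguous shots.** Let B be the set of shots in which one of the following happens by time t₄:

1. Photon 2 or photon 3 has two background supporters.
2. A background count is supported by photon 3 and by another background count.
3. A background candidate has two background supporters.

Given the photons, and with m = κU(t₄), these cases have probabilities at most m², κt₃V(t₃)m and βAt₄m²/2. Their average sum is Eq. (8).

Now take a shot in G but not in B, and suppose that the reported event e is not photon 1. We claim that e is a background count that precedes photon 1 and is supported by photon 1 or 2.

The event e is confirmed by time t₄. By the tie rule, it either precedes photon 1 or is confirmed strictly before t₄. If e were a photon, it would be photon 2 or 3, with at most one photon among its three supporters. Case 1 excludes this.

So e is a background count. By case 3, at least two of its three supporters are photons. If photon 1 is among them, the claim holds. Otherwise, by case 2, the supporting photons are {2, 4} or {2, 3, 4}. Then e is confirmed at t₄ and must precede photon 1. This proves the claim.

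**Position error.** We bound the squared error by that of photon 1 plus the sum over all background counts described in the claim. Those supported by photon i have mean number κt₁V(tᵢ). They are uniform on a disk of squared radius KV(tᵢ) around **y**ᵢ, so their mean square error per axis is |**y**ᵢ − **x**₀|²/2 + KV(tᵢ)/4. By Eq. (4), the first term has mean at most (1 + ε)V(tᵢ) given the times. Summing over i = 1, 2 and dividing by the probability of the retained shots proves Eq. (7).

**Evaluation.** Lengths are in µm. We use ⟨tⱼᵏ⟩ = (j + k − 1)!/(j − 1)!. For i < j, the ratio tᵢ/tⱼ is independent of tⱼ and has a Beta(i, j − i) distribution. Then

$$
\langle U(t_4)^2\rangle=147.6,\qquad \langle t_3V(t_3)U(t_4)\rangle=246.5,\qquad \langle t_4U(t_4)^2\rangle=1730,
$$

$$
\langle t_1V(t_1)^2\rangle=1.846,\qquad\langle t_1V(t_2)^2\rangle=7.004 .
$$

For K = 24, the average in ψ has the integrand (2π)^{−1/2}exp[−192/(16 + Z²) − Z²/2]. The exponent is at most 8 − 2√96. Splitting the integral at |Z| = 4.5 gives

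$$
\psi\le\frac{9}{\sqrt{2\pi}}\,e^{8-2\sqrt{96}}+6.8\times10^{-6}+2e^{-\sqrt{192}}<4.2\times10^{-5}.
$$

For K = 14, the inequality 1/(1 + x) ≥ 1 − x gives

$$
\psi\le\sqrt8\,e^{-7}+2e^{-\sqrt{112}}<2.7\times10^{-3}.
$$

Markov's inequality for the fourth moment gives

$$
P_{\rm out}\le \frac{8\langle(1+\varepsilon Z^2)^2\rangle\langle V(t_1)^2\rangle}{28^4}<5\times10^{-6}.
$$

These values yield Table I. For example, the second row has T = 14, κ = 1.206×10⁻³, βA = 0.0514 and U(T) = 175.7.

**Spin assignment.** We again consider shots in G but not in B. If all three supporters are photons, the vote fails with probability at most 3p².

If exactly one supporter is a background count, the vote fails with probability at most 2p. This situation requires that photon 1 has a background supporter by time t₄, or that e is a background count. Its probability is therefore at most

$$
\kappa\langle U(t_4)+t_1V(t_1)+t_1V(t_2)\rangle=6.49\,\kappa<0.008 .
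$$

Two or more background supporters are possible only if e is photon 1. This has probability at most κ²⟨U(t₄)²⟩/2 < 1.1×10⁻⁴. The three terms add up to Eq. (9).

## Appendix B: Resolving two atoms

We take b = 2×10⁻⁵ µm⁻² µs⁻¹, K = 14 and T = 5.5, and let a single supporter confirm a candidate. After each confirmation we report the candidate, delete it and everything in its cone including later arrivals, and continue.

Consider two independently scattering atoms at distance L = 12 µm, placed symmetrically in the search region. The rule reports exactly their two first photons unless one of the following occurs.

1. *An atom yields fewer than two photons.* The probability is at most 2(1 + T)e^{−T} < 0.0532.

2. *A photon lies outside the cone of the first photon of the same atom.* The probability is at most 2(T − 1 + e^{−T})ψ < 0.0244.

3. *One of the first two photons of an atom supports the first photon of the other atom.* Suppose it arrives at time t. The noise in the separation of the two photons is conditionally Gaussian, with variance at most 2V(t)(1 + εE) per axis. Here E = (Z² + Z′²)/2 is exponentially distributed, because the atoms are independent. Along the line joining the atoms, the noise must exceed L − √(KV(t)). With u = [L − √(KV(t))]²/[4V(t)], the probability is at most
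$$
\tfrac12\big\langle e^{-u/(1+\varepsilon E)}\big\rangle\le\frac{e^{-u}}{2(1-\varepsilon u)}\qquad(\varepsilon u<1).
$$
The left side increases with t. It is below 0.0013 for t ≤ 4.5 and below 0.064 for t ≤ 5.5. The probabilities that t₁ and t₂ lie between 4.5 and 5.5 sum to 0.0416. The total is at most 2(2×0.0013 + 0.064×0.0416) < 0.0106.

4. *A background count interferes.* It may support a first photon before the second photon of that atom arrives, be supported by one of these four photons, or support a background candidate. The probability is at most
$$
2\kappa\langle U(t_2)+t_1V(t_1)+t_2V(t_2)\rangle+\beta AT\kappa U(T)<0.0069 .
$$

5. *A first photon falls outside the search region.* The probability is below 10⁻⁴.

The sum is below 0.096. Cases 2, 4 and 5 also show that a single atom is counted more than once with probability below 1.7%. The fidelities of Table I do not apply to this shorter rule.

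## Appendix C: Diffraction rings

We replace the in-focus Gaussian blur by the Airy pattern for NA = 0.55 at 671 nm. We keep the defocus blur as an independent additive term and neglect pixelation.

Call a photon *central* if its Airy displacement lies inside the third dark ring, of radius ρ₀ = 1.975 µm. The remaining fraction is η = J₀(10.173)² = 0.0624. At a zero x of J₁ we have ∫₀ˣ2uJ₁(u)²du = x²J₀(x)². Central photons therefore have an Airy variance of ρ₀²η/[2(1 − η)] = 0.130 µm² per axis.

We take K = 24 and enlarge the cone radius by 2ρ₀. The escape bound ψ then holds for pairs of central photons. Additional events cannot prevent a detection, so Eq. (6) holds with T replaced by (1 − η)T. For T = 15, or 12 µs, it gives P₋ < 6.2×10⁻⁴.

The enlarged cone obeys

$$
\big(\sqrt{KV}+2\rho_0\big)^2\le\tfrac98KV+36\rho_0^2\le K\,(6.08+0.02025\,t^3).
$$

Equation (5) thus applies with U(T) < 348. At b = 10⁻⁵ µm⁻² µs⁻¹ it gives P₊ < 4.0×10⁻⁴.

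For the position we set b = 0. With probability (1 − η)⁴(1 + 3η) > 0.917, the first photon is central and at most one noncentral photon precedes the fourth central one. Except with probability P₋, the first photon is then confirmed by the time the fourth central photon arrives. No other photon can collect three supporters earlier, so the first photon is reported. Equation (2) with s² = 0.130 µm² gives σ < 0.50 µm over these shots.

## Appendix D: Optimal use of arrival times

For a location parameter with squared error, the best translation-covariant estimator is the posterior mean under a flat prior, and it minimizes the worst-case risk [19]. Given the arrival times, Eq. (1) is a Gaussian model. This estimator is therefore a weighted mean Σwⱼ**y**ⱼ with Σwⱼ = 1, where the weights may depend on the times. Its conditional variance per axis is

$$
s^2\sum_jw_j^2+d\int_0^\infty\Lambda(t)^2\,\mathrm dt,\qquad \Lambda(t)=\sum_jw_j\,(t_j-t)_+ , \tag{D1}
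$$

with x₊ = max(x, 0).

**Lower bound.** On [0, t₁] the function Λ has slope −1. This interval contributes at least d t₁³/12, whose mean is d/2.

For t ≥ t₁, let h(t) = e^{−x}(cos x + sin x) with x = ω(t − t₁). This function is known as the equivalent kernel of cubic spline smoothing [20]. Since h(t₁) = 1 and h′(t₁) = 0, Taylor's formula gives

$$
1=\sum_jw_jh(t_j)-\int_{t_1}^\infty h''\Lambda\,\mathrm dt .
$$

By the Cauchy–Schwarz inequality, the remaining part of Eq. (D1) is at least 1/I, where

$$
I=\frac1{s^2}\sum_jh(t_j)^2+\frac1d\int_{t_1}^\infty h''^2\,\mathrm dt .
$$

The photons after t₁ form a Poisson process of unit rate. With ∫h² = 3/(4ω), ∫h″² = ω³ and d = 4s²ω⁴, we find ⟨I⟩ = (1 + 1/ω)/s². Jensen's inequality ⟨1/I⟩ ≥ 1/⟨I⟩ proves Eq. (10).

**Weights that depend only on order.** Let uⱼ = Σ_{i≥j}wᵢ and gⱼ = Σ_{i≥j}uᵢ. For t_{j−1} < t < tⱼ, with t₀ = 0,

$$
\Lambda(t)=u_j(t_j-t)+\sum_{i>j}u_i(t_i-t_{i-1}).
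$$

Given that t lies in this gap, the time differences are independent unit exponentials. The mean of Λ² is then gⱼ² + Σ_{i≥j}uᵢ². Each gap has mean length one, so

$$
\sigma^2=s^2\sum_jw_j^2+d\sum_j\big(g_j^2+j\,u_j^2\big). \tag{D2}
$$

Setting uⱼ = q^{j−1} gives Eq. (12). For ω ≥ 1/3 we choose q = 0 and obtain σ² = s² + 2d ≤ 4σ_*². For ω < 1/3 we choose q = 1 − 2ω and obtain

$$
\sigma^2=s^2\omega\left[\frac1{1-\omega}+\frac1{4(1-\omega)^2}\right]<3s^2\omega\le4\sigma_*^2 .
$$

Finally, take uⱼ = e^{−x}cos x with x = ω(j − 1). As ω → 0, the sums in Eq. (D2) become Riemann sums of exponentially decaying functions:

$$
\sum_jw_j^2\sim\frac{3\omega}4,\qquad\sum_jg_j^2\sim\frac1{16\omega^3},\qquad\sum_jj\,u_j^2=O(\omega^{-2}).
$$

Hence σ² ∼ s²ω. This matches Eq. (10) and proves Eq. (11).

## Appendix E: Time reversal in integrated images

We may set s = 0, since an estimator could add the blur itself. As in Appendix D, it suffices to consider translation-covariant estimators.

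In a shot with at least two photons, let a be the time before the first photon and a′ the time after the last one. They have density e^{−a−a′} on a + a′ < T. The other photons form a Poisson process on the interval between them, whose length is ℓ = T − a − a′. Let (**x**, **v**) and (**x**′, **v**′) be the position and velocity at the two ends of this interval. Let φ_t be the centered planar Gaussian density with variance d·t per axis.

A *history* consists of a, a′, and the velocity path and photon times within the interval. It determines the image up to a translation. Its probability is f dμ with f = φ_a(**v**). In the measure μ, the velocity **v** has uniform weight and everything else follows its actual conditional law.

Reversing a history exchanges a and a′ and traverses the path backward. This leaves the image unchanged. It also preserves μ, because Brownian motion with a uniformly weighted starting point is symmetric under time reversal and sign change, and the Poisson process is symmetric under time reversal. The reversed history has weight f′ = φ_{a′}(**v**′).

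The conditional means of **x**₀ for the two histories are **m** = **x** − a**v**/2 and **m**′ = **x**′ + a′**v**′/2. An estimator assigns the same value x̂ to both, and

$$
f\,|\hat{\mathbf x}-\mathbf m|^2+f'\,|\hat{\mathbf x}-\mathbf m'|^2\ge\frac{ff'}{f+f'}\,|\mathbf m-\mathbf m'|^2 .
$$

The integral of the left side over μ is at most 4σ², since each history is counted twice and there are two axes. Given the end velocities, **x**′ − **x** has variance d ℓ³/12 per axis. The conditional mean of |**m** − **m**′|² is thus at least d ℓ³/6, and

$$
\sigma^2\ge\frac d{24}\iint e^{-a-a'}\ell^3J\,\mathrm da\,\mathrm da',\qquad
J=\iint\varphi_\ell(\mathbf v'-\mathbf v)\,\frac{ff'}{f+f'}\,\mathrm d\mathbf v\,\mathrm d\mathbf v' .
$$

Gaussian convolution gives

$$
\iint\varphi_\ell\,ff'=\frac1{2\pi dT},\qquad
\iint\varphi_\ell\,f^2f'=\frac1{8\pi^2d^2a\,(T-a/2)}\le\frac1{8\pi^2d^2a\,\ell},
$$

and the same bound with a replaced by a′ for the integral of φ_ℓ f f′². By the Cauchy–Schwarz inequality,

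$$
J\ge\frac{\big(\iint\varphi_\ell\,ff'\big)^2}{\iint\varphi_\ell\,ff'(f+f')}\ge\frac{2\ell}{T^2}\,\frac{aa'}{a+a'} .
$$

At fixed w = a + a′, the integral of aa′/w over a is w²/6. Therefore

$$
\sigma^2\ge\frac d{36T^2}\int_0^\infty\frac{w^2e^{-w}}2\,(T-w)_+^4\,\mathrm dw\ge\frac{d\,(T-3)^4}{36T^2}.
$$

The last step is Jensen's inequality for a density with mean 3. This proves Eq. (13).
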